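# Sharp Thresholds in the Difference Analysis for Dependent Binary Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The work concerns the higher order absolute differences of a random binary sequence. No independence, stationarity or mixing is assumed. We only require that, given all other terms, the $n$-th term takes each value with probability at least $n^{-a}$. The $\gamma$-characteristic is then almost surely $1/2$ along the orders $k$ whose binary codes contain at least $(a+\eta)\log_2k$ units, for any $\eta>0$. For $a<1/2$ the differences converge to the symmetric Bernoulli sequence outside a set with at most $N^{H(a)+o(1)}$ orders below $N$, where $H$ is the Shannon entropy function, and the conjugate orbit is almost surely uniformly distributed. The digit threshold $a$, the exponent $H(a)$ and the critical value $a=1/2$ are sharp. Markov chains and neural networks serve as applications.

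## 1 Introduction

This paper continues the difference analysis of random binary sequences presented by Shahverdian and Apkarian [1]. For a binary sequence $x=(x_n)_{n\ge0}$ put $x^{(0)}_n=x_n$ and $x^{(k)}_n=|x^{(k-1)}_{n+1}-x^{(k-1)}_n|$, and let
$$\gamma_k(x)=\frac1k\sum_{n<k}x_n^{(k)},\qquad \nu_k(x)=\sum_{n\ge0}2^{-n-1}x_n^{(k)}.$$
The limit of $\gamma_k$ along a set of orders $\Lambda$ is the *$\gamma$-characteristic*, and $(\nu_k)$ is the *conjugate orbit*.

For independent identically distributed terms, [1] states that the differences become symmetric, and $\gamma=1/2$, along a set of density one. Independent terms with varying laws are considered there along $\Lambda_0=\{2^p-1\}$. Homogeneous Markov chains are treated in [1] and in Shahverdian's later works [2, 3].

The difference map is also the cellular automaton of addition modulo 2. Its randomizing effect was found by Miyamoto [4] and Lind [5], and laws of large numbers were proved by Cai and Luo [6]. Processes with summable memory are covered by [7]. The closest general theory is that of Pivato and Yassawi [8, 9]. It gives convergence in density for *harmonically mixing* measures, stationary or not, that is, for measures whose Fourier coefficients are small on all characters of large support. Weaker Fourier conditions, other automata and polynomial times are studied in [10–12].

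We make no assumption on Fourier coefficients or on memory. Our only hypothesis on the process $\xi=(\xi_n)_{n\ge0}$ is
$$P(\xi_n=b\mid \xi_m,\ m\ne n)\ge\varepsilon_n\quad\text{a.s.}\qquad(b=0,1;\ \ \varepsilon_0\ge\varepsilon_1\ge\dots>0).\tag{1}$$
For constant $\varepsilon_n$ this is the finite energy condition of percolation theory [13], but we allow $\varepsilon_n\to0$. We write $\xi\in\mathcal C_a$ if (1) holds with $\varepsilon_n\ge n^{-a-o(1)}$. Let $s(k)$ be the number of units in the binary code of $k$, and $H(a)=-a\log_2a-(1-a)\log_2(1-a)$. For every $\xi\in\mathcal C_a$ we prove the following.

* Almost surely $\gamma_k\to1/2$ along any set on which $\liminf s(k)/\log_2k>a$ (Theorem 1).
* If $a<1/2$, then $\xi^{(k)}$ converges in law to the symmetric Bernoulli sequence outside a set with at most $N^{H(a)+o(1)}$ elements below $N$ (Theorem 2).
* If $a<1/2$, the conjugate orbit is almost surely uniformly distributed (Theorem 3).

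Independent sequences show that the three constants cannot be improved (Theorem 4). Thus, at the level of exponents, no dependence compatible with (1) makes the differences less random than in the independent case. We do not decide the borderline cases $a=1/2$ and $s(k)\sim a\log_2k$.

Section 2 is deterministic. It shows that if the differences are biased, then the position of a single altered term can be almost recovered from them. The tools are the classical energy increment, density increment and covering arguments.

Section 3 turns this into probability estimates, by the counting of local modifications familiar from percolation theory and by the Sauer–Shelah lemma [14, 15]. Section 4 applies the results to a neural network with vanishing noise. The lemmas come first, and the theorems are deduced from them.

## 2 Deterministic processes

### 2.1 Finite differences and flips

We have $x^{(k)}_n\equiv\sum_j\binom kj x_{n+j}\pmod 2$, where $\binom kj=0$ for $j<0$ and $j>k$. We identify a nonnegative integer with the set of positions of its binary units. By Lucas' theorem, $\binom kj$ is odd exactly when $j\subset k$.

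Let $\tau_J$ change the $J$-th term of a sequence. For a nonzero polynomial $Q=\sum q_lt^l\in\mathbb F_2[t]$ put
$$\chi_{Q,k}(x)=(-1)^{\sum_lq_lx_l^{(k)}}.$$
Then $\tau_J$ reverses the sign of $\chi_{Q,k}$ exactly when $t^J$ occurs in $Q(1+t)^k$. The following splitting of digits is of the kind used in [8].

**Lemma 1.** *Let $e$ be the lowest exponent in $Q$.*

*(1) If $q$ is a power of two, $k=qk'+r$, $r\ge0$ and $r+\deg Q<q$, then the coefficient of $t^{e+qj}$ in $Q(1+t)^k$ is $\binom{k'}j \bmod 2$.*

*(2) Fix $b$ with $2^b>\deg Q$. Every $k$ has such a splitting with $s(k')\ge s(k+2^b)-b-1$. For $k<2^n$ the pair $(q,r)$ takes at most $(n+1)2^b$ values.*

*Proof.* We have $Q(1+t)^k=Q(1+t)^r\,(1+t^q)^{k'}$. The polynomial $Q(1+t)^r$ has degree less than $q$ and contains $t^e$, which gives (1). For (2), let $d\ge b$ be the first position from $b$ on where $k$ has a zero, and take $q=2^{d+1}$. Then $r<2^d$, and $r$ is determined by $d$ and the lowest $b$ digits of $k$. Adding $2^b$ to $k$ clears the positions $b,\dots,d-1$ and puts a unit at $d$. ∎

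**Remark 1.** If a function $f\le1$ has mean at least $c>0$, then $f\ge c/2$ with probability at least $c/2$. Similarly, a finite martingale bounded by 1 and starting from a value at least $c$ stays at or above $c/2$ with probability at least $c/2$. To see this, stop it when it first falls below $c/2$.

Suppose that involutions $y\mapsto y^J$, called *flips*, act on a finite set $\mathcal Y$ of functions. We say that the flips are *located with gain $\Gamma$ on* $\mathcal A\subset\mathcal Y$ if there are finite sets of labels $G(y)$ for $y\in\mathcal A$, a flip $J(\omega)$ attached to each label $\omega$, and a number $\Theta>0$ such that:

* $|G(y)|\ge\Gamma\Theta$ for every $y\in\mathcal A$;
* for every $y'\in\mathcal Y$, at most $\Theta$ labels $\omega$ satisfy $y:=(y')^{J(\omega)}\in\mathcal A$ and $\omega\in G(y)$.

This property passes to subsets of $\mathcal A$.

### 2.2 Differences of one order

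We start with two statements about functions on a line. All intervals consist of integers. For a function $z$ on $[0,L)$, let $z^j$ be $z$ with its sign reversed on $[0,j]$.

**Lemma 2.** *Let $c,\eta\in(0,1)$, and let $L=2^\ell$ be large enough in terms of $c,\eta$. To each $z:[0,L)\to[-1,1]$ one can assign a set $E(z)\subset[0,L)$ so that:*

*(1) $|E(z)|\ge cL/4$ whenever $z$ has mean at least $c$;*

*(2) for every $z$, at most $L^\eta$ points $j$ satisfy $j\in E(z^j)$.*

*Proof.* Put $h=\lceil2/\eta\rceil$ and $T=\lfloor \ell/h\rfloor$. Divide $[0,L)$ into $2^h$ equal children, and repeat the division until there are $T$ levels below the root. For a uniformly chosen $j$, let $X_t$ be the mean of $z$ on the interval of level $t$ containing $j$. This is a martingale.

Call a level $t<T$ *bad* for $j$ if $X_t\ge c/2$ but some child of that interval has mean at most 0. At a bad level the conditional variance of $X_{t+1}$ is at least $2^{-h}c^2/4$. Hence the expected number of bad levels is at most $2^{h+2}/c^2$. Let $E(z)$ consist of those $j$ for which all $X_t\ge c/2$ and at most $K=2^{h+4}/c^3$ levels are bad. Remark 1 and Markov's inequality give (1).

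For (2), fix the set of bad levels, in at most $(T+1)^K$ ways. Let $j<j'$ be two points counted in (2) that have this set of bad levels and lie in the same interval of a level that is not bad. The functions $z^j$ and $z^{j'}$ are opposite on $(j,j']$, while every child of the interval has positive mean for both. So no child lies strictly between $j$ and $j'$. Thus at each such level the counted points of an interval occupy at most two children. Their total number is at most $(T+1)^K2^T2^{h(K+1)}\le L^\eta$. ∎

For a finitely supported real function $Y$ on $\mathbb Z$, put $A_LY(p)=L^{-1}\sum_{0\le u<L}Y(p-u)$. Norms are those of $\ell^2(\mathbb Z)$.

**Lemma 3.** *Let $L\ge2$ be a power of two and $\lambda>0$. Consider the points $p$ such that $A_LY(p)\ge\lambda$ but $Y$ has a nonpositive sum over some interval $(p-m,p]$ or $(p,p+m]$ with $1\le m<L$. Their number is at most*
$$672\,\lambda^{-2}\big(\|Y\|^2-\|A_LY\|^2\big).$$

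*Proof.* For an interval $W$ of length $4L$, let $\mu_W$ be the mean of $Y$ on $W$ and $V_W=\sum_W(Y-\mu_W)^2$. Let $p$ be one of the points in question, with $(p-L,p+L)\subset W$. On $(p-L,p]$ or on the interval with nonpositive sum, the mean of $Y$ differs from $\mu_W$ by at least $\lambda/2$. After adjoining $p$ if necessary, we get an interval in $W$ that contains $p$ and on which $(Y-\mu_W)^2$ has mean at least $\lambda^2/8$.

A family of intervals has a subfamily with the same union and overlap at most two. So there are at most $16V_W/\lambda^2$ such points for a given $W$. Each $p$ is counted for at least $2L$ intervals $W$, and $\sum_WV_W=4L(\|Y\|^2-\|A_{4L}Y\|^2)$. The total is therefore at most $32\lambda^{-2}(\|Y\|^2-\|A_{4L}Y\|^2)$.

The Fourier multiplier of $A_L$ has squared modulus $a_L(\theta)=\prod_{2^d<L}\cos^2(2^{d-1}\theta)$. With $\varphi=L\theta/4$ we have $\sin^2\varphi\le1-a_L$. Hence
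$$1-a_{4L}\le1-a_L+\sin^22\varphi+\sin^24\varphi\le21(1-a_L),$$
and Parseval's identity completes the proof. ∎

The next lemma is the main step. For $y:[0,k)\to\{\pm1\}$ define the flips
$$y^J(i)=(-1)^{\binom k{J-i}}y(i)\qquad(0\le J<2k).\tag{2}$$

**Lemma 4.** *For $c,\eta\in(0,1)$ there is $s_0$ with the following property. If $s=s(k)\ge s_0$, the flips (2) are located with gain $2^{(1-\eta)s}$ on the set of $y$ with $\sum y\ge ck$.*

*Proof.* Put
$$\lambda=\frac c{64},\qquad K=\frac{1344}{c\lambda^2},\qquad K_1=\frac{2K}\lambda,\qquad\theta=\frac\eta{4K_1}.$$
A *run* is a maximal block of consecutive units of $k$. If the run $\alpha$ starts at position $d_\alpha$ and has length $\ell_\alpha$, put $g_\alpha=2^{d_\alpha}$ and $L_\alpha=2^{\ell_\alpha}$. For integers $|z_\alpha|<L_\alpha$,
$$\binom k{\sum g_\alpha z_\alpha}\ \text{is odd}\iff\text{all }z_\alpha\ge0.\tag{3}$$
Indeed, by Lucas' theorem oddness means $\sum g_\alpha z_\alpha=\sum g_\alpha z'_\alpha$ for some $0\le z'_\alpha<L_\alpha$. Runs are separated by zeros. So at the lowest run with $z_\alpha\ne z'_\alpha$ the difference would be divisible by $2L_\alpha$, which is impossible.

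Call a run *long* if $\ell_\alpha>\theta s$ and *short* otherwise. The number $R$ of long runs is less than $1/\theta$.

*Step 1: short runs.* Number the short runs $1,\dots,r$. Extend $y$ by zero to $\mathbb Z$ and define
$$Y_0=y,\qquad Y_\alpha(p)=\frac1{L_\alpha}\sum_{0\le u<L_\alpha}Y_{\alpha-1}(p-g_\alpha u),\qquad Z=Y_r.$$
The run $\alpha$ is *clear at $p$* if, for all $1\le m<L_\alpha$, both the backward and the forward sum
$$\sum_{i=0}^{m-1}Y_{\alpha-1}(p-g_\alpha i),\qquad\sum_{i=1}^{m}Y_{\alpha-1}(p+g_\alpha i)$$
are positive. It is *blurred at $p$* if it is not clear and $Y_\alpha(p)\ge\lambda$. Apply Lemma 3 on each residue class modulo $g_\alpha$ and sum over $\alpha$. The norms telescope, so there are at most $672\lambda^{-2}k$ blurred pairs $(\alpha,p)$.

A point $p$ and a vector $u\in\prod_{\alpha\le r}[0,L_\alpha)$ define a chain $p_r=p$, $p_{\alpha-1}=p_\alpha-g_\alpha u_\alpha$. For uniform $u$, the sequence $Y_r(p_r),\dots,Y_0(p_0)$ is a martingale. Let $\phi(p)$ be the expected number of runs $\alpha$ blurred at $p_\alpha$, and put $F=Z-\phi/K$. Since $\sum_p\phi(p)$ is the number of blurred pairs,
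$$F\le Z\le1,\qquad\sum_pF(p)\ge ck/2.\tag{4}$$

Call $u$ *good at $p$* if $y(p_0)=1$ and all but at most $K_1$ runs $\alpha$ are clear at $p_\alpha$. If $F(p)\ge2\lambda$, then $Z(p)\ge2\lambda$ and $\phi(p)\le K$. The martingale then stays at or above $\lambda$ with probability at least $\lambda$, and more than $K_1$ runs are blurred with probability at most $\lambda/2$. So a fraction at least $\lambda/2$ of all $u$ are good at $p$.

*Step 2: long runs and labels.* Let $\mathcal B=\prod_\beta[0,L_\beta)$, the product over the long runs, and $B=|\mathcal B|$. Write $g\cdot v=\sum_\beta g_\beta v_\beta$. If $R=0$, the box $\mathcal B$ is a single point.

For each integer $p$ consider the function $v\mapsto F(p+g\cdot v)$ on $\mathcal B$. Its mean can be positive only for $p$ in a fixed interval of length $2k$. By (4), the mean is at least $c/8$ for at least $ck/4$ values of $p$. Take such a $p$.

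Halving all sides of a box gives $2^R$ children. Suppose a box has mean at least $c/8$ and one child has mean less than $c/16$. Then another child exceeds the mean of the box by at least $2^{-R}c/16$, and we pass to that child. Since $F\le1$, after at most $t_0=2^{R+4}/c$ steps we reach a box $\mathcal D$ all of whose children have mean at least $c/16=4\lambda$. The halvings are possible for large $s$ because $\ell_\beta>\theta s$.

Let $\mathcal D^0$ be the child formed by the lower halves. Let $\mathcal D^\beta$ be the child formed by the upper half $I_\beta$ in direction $\beta$ and the lower halves in the other directions. Choose:

* a point $w\in\mathcal D^0$ with $F(p+g\cdot w)\ge2\lambda$, and a vector $u$ good at $p+g\cdot w$;
* for each long run $\beta$, a point $w^\beta\in\mathcal D^\beta$ such that the function $z_\beta(m)=Z(p+g\cdot w^\beta[m])$, $m\in I_\beta$, has mean at least $2\lambda$, where $w^\beta[m]$ is $w^\beta$ with its $\beta$-th coordinate replaced by $m$;
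* for each long run $\beta$, a point $j_\beta\in E(z_\beta)\subset I_\beta$, given by Lemma 2 with the constants $2\lambda$ and $\eta/4$.

Let $G(y)$ consist of all labels $\omega=(p,\mathcal D,w,u,(w^\beta),j)$ so obtained, and put $J(\omega)=p+g\cdot j$. The chain of $\omega$ starts at $p+g\cdot w$ and ends at a point $p_0\in[0,k)$. Since
$$J(\omega)-p_0=g\cdot(j-w)+\sum_{\alpha\le r} g_\alpha u_\alpha\in[0,k],$$
we have $0\le J(\omega)<2k$.

By Remark 1, Step 1 and Lemma 2, each choice above can be made in a fraction at least $\lambda/2$ of all ways. Each child of $\mathcal D$ has at least $2^{-R(t_0+1)}B$ points, and $B\prod_{\alpha\le r}L_\alpha=2^s$. Therefore
$$|G(y)|\ge c_1kB^{R+1}2^s,\tag{5}$$
where $c_1>0$ depends only on $c$ and $\eta$.

*Step 3: recovery of a label.* Fix $y'$ and consider the labels with $\omega\in G(y)$, where $y=(y')^{J(\omega)}$. Fix the following data: $p_0$, $\mathcal D$, $w$, all $w^\beta$, the set of short runs that are not clear along the chain, and the values $u_\alpha$ on these runs. This can be done in at most
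$$C\,kB^{R+1}(s+1)^{K_1}2^{\eta s/4}\tag{6}$$
ways, with $C=C(c,\eta)$.

We claim that these data determine $u$. Otherwise take two labels $\omega,\tilde\omega$ with the same data, and let $\alpha$ be the first short run at which $u$ and $\tilde u$ differ, say $u_\alpha<\tilde u_\alpha$. This run is clear for both labels, and their chains share the point $p_{\alpha-1}$. For $u_\alpha<m\le\tilde u_\alpha$, the value $Y_{\alpha-1}(p_{\alpha-1}+g_\alpha m)$ is an average of $y$ over the points
$$i=p_{\alpha-1}+g_\alpha m-\sum_{\alpha'<\alpha}g_{\alpha'}v_{\alpha'}\qquad(0\le v_{\alpha'}<L_{\alpha'}).$$
For these points
$$J(\omega)-i=g\cdot(j-w)+\sum_{\alpha<\alpha'\le r}g_{\alpha'}u_{\alpha'}+g_\alpha(u_\alpha-m)+\sum_{\alpha'<\alpha}g_{\alpha'}v_{\alpha'}.$$
The coefficient at $\alpha$ is negative, so (3) gives $y(i)=y'(i)$. In the same expression for $\tilde\omega$ all coefficients are nonnegative, so $\tilde y(i)=-y'(i)$. Hence the sums of $Y_{\alpha-1}$ and of $\tilde Y_{\alpha-1}$ over these $m$ are opposite. But the first is a forward sum at $p_\alpha$ and the second is a backward sum at $\tilde p_\alpha$, so both are positive. This contradiction proves the claim.

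Now $p$ is determined too. Let $z'_\beta$ be computed from $y'$ in the same way as $z_\beta$ from $y$. In every long direction other than $\beta$, the coordinate of $j$ exceeds that of $w^\beta$. So, by (3), $z_\beta$ is $z'_\beta$ with its sign reversed for $m\le j_\beta$. Lemma 2 leaves at most $L_\beta^{\eta/4}$ values of $j_\beta$, and so at most $2^{\eta s/4}$ values of $j$.

We may thus take for $\Theta$ the number (6) multiplied by $2^{\eta s/4}$. By (5), the gain is at least $2^{(1-\eta)s}$ for large $s$. ∎

### 2.3 Differences of several orders

Let $S$ be a set of $M$ elements, and let $y$ be a function on its subsets with values in $\{-1,0,1\}$. For $v\subset S$, the flip $y^v$ reverses the sign of $y(D)$ exactly for $D\subset v$. Put $f(U)=2^{-|U|}\sum_{D\subset U}y(D)$. Given $m$, let $\bar y$ be the mean of $f(U)$ over all $m$-element sets $U\subset S$.

**Lemma 5.** *For $c,\eta\in(0,1)$ there are $m$ and $M_0$ such that, for $M\ge M_0$, these flips are located with gain $2^{(1-\eta)M}$ on the set of $y$ with $\bar y\ge c$.*

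*Proof.* Choose $\delta\in(0,1/2)$ with $H(\delta)\le\eta/2$, and $m\ge64/(c^3\delta)$. For $d\notin U$ put
$$T(U,d)=2^{-|U|}\sum_{D\subset U}y(D\cup\{d\}).$$
The number $\frac12(f(U)-T(U,d))$ is the Fourier coefficient at $\{d\}$ of $y$ restricted to the subsets of $U\cup\{d\}$. By Bessel's inequality, $(f(U)-T(U,d))^2$ has mean at most $4/(m+1)$ over all pairs with $|U|=m$, $d\notin U$.

Let $B(U)=\{d\notin U:T(U,d)\le0\}$. By Markov's inequality, the fraction of $U$ with $f(U)\ge c/2$ and $|B(U)|>\delta M$ is at most $16/(c^2\delta m)\le c/4$. If $\bar y\ge c$, Remark 1 now shows that $|B(U)|\le\delta M$ for a fraction at least $c/4$ of all $U$.

Let $G(y)$ consist of the pairs $(U,v)$ with such a $U$ and $U\subset v\subset S$, the attached flip being $v$. Then $|G(y)|\ge\frac c4\binom Mm2^{M-m}$.

The flip $v$ reverses the sign of $T(U,d)$ exactly when $d\in v$. So, given $U$ and $y'=y^v$, the set $v\setminus U$ differs in at most $\delta M$ places from the set of $d$ at which the value of $T(U,d)$ for $y'$ is negative. We may take $\Theta=\binom Mm2^{H(\delta)M}$, which gives the required gain for large $M$. ∎

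## 3 Random processes

### 3.1 The γ-characteristic of dependent sequences

Condition (1) enters the proofs only through the next lemma. The functions $y(x)$ below depend on finitely many terms of $x$.

**Lemma 6.** *Let $\xi$ satisfy (1), and let the flips be located with gain $\Gamma$ on $\mathcal A$. Suppose that for each flip $J$ there is $n(J)\le N$ with $y(\tau_{n(J)}x)=y(x)^J$ for all $x$. If $\mathcal A'$ contains all flips of the members of $\mathcal A$, then*
$$P(y(\xi)\in\mathcal A)\le(\varepsilon_N\Gamma)^{-1}P(y(\xi)\in\mathcal A').$$

*Proof.* Conditioning on all terms except the $n$-th gives $P(\xi\in\tau_nA)\ge\varepsilon_nP(\xi\in A)$ for every Borel set $A$. Let $A_\omega=\{x:y(x)\in\mathcal A,\ \omega\in G(y(x))\}$. The sets $\tau_{n(J(\omega))}A_\omega$ lie in $\{y\in\mathcal A'\}$ and cover each point at most $\Theta$ times. Hence
$$\varepsilon_N\Gamma\Theta\,P(y(\xi)\in\mathcal A)\le\varepsilon_N\sum_\omega P(\xi\in A_\omega)\le\Theta\,P(y(\xi)\in\mathcal A').\qquad∎$$

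**Theorem 1.** *Let $\xi$ satisfy (1) and $c,\eta\in(0,1)$. If $s(k)\ge s_0(c,\eta)$, then*
$$P\big(|\gamma_k(\xi)-\tfrac12|\ge c\big)\le2\big(\varepsilon_{2k}2^{(1-\eta)s(k)}\big)^{-m},\qquad m=1+\lfloor ck2^{-s(k)-1}\rfloor.\tag{7}$$
*Consequently $\gamma_k(\xi)\to1/2$ almost surely along every infinite set $\Lambda$ on which*
$$s(k)\to\infty\quad\text{and}\quad\limsup\frac{\log_2(1/\varepsilon_{2k})}{s(k)}<1.$$
*For $\xi\in\mathcal C_a$ it suffices that $\liminf_{k\in\Lambda}s(k)/\log_2k>a$.*

*Proof.* Write $s=s(k)$ and $y(i)=(-1)^{\xi_i^{(k)}}$ for $0\le i<k$. Then $\sum y=k(1-2\gamma_k)$, and $\tau_J$ acts on $y$ as the flip (2). Put $\mathcal A_t=\{\sum y\ge2ck-t2^{s+1}\}$. A flip changes at most $2^s$ values, so it maps $\mathcal A_t$ into $\mathcal A_{t+1}$. For $t<m$, Lemma 4 applies on $\mathcal A_t$. Using Lemma 6 $m$ times, for $y$ and for $-y$, gives (7).

On $\Lambda$ we can choose $\eta,\kappa>0$ so that the right side of (7) is eventually at most $2^{1-\kappa sm}$. There are three kinds of orders.

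* If $2^s\le\sqrt k$, then $m\ge c\sqrt k/2$, and the bounds are summable.
* If $2^s>\sqrt k$ and $m\ge4/\kappa$, the bound is at most $2k^{-2}$.
* Otherwise $k2^{-s}$ is bounded, so $k$ has a bounded number of zero digits. The interval $[2^{n-1},2^n)$ contains $n^{O(1)}$ such orders, and each contributes $O(2^{-\kappa n/2})$.

The Borel–Cantelli lemma completes the proof. ∎

The set $\Lambda$ depends on the process only through $a$. For $a<1/2$ it can have density one, and for every $a<1$ it can be the set $\Lambda_0$ of [1]. The same estimate gives the frequencies of all words.

**Corollary 1.** *Let $\xi\in\mathcal C_a$, and suppose that $\liminf_{k\in\Lambda}s(k+h)/\log_2k>a$ for every fixed $h\ge0$. Then almost surely, for every binary word of length $l$, the fraction of positions $n<k$ at which this word begins in $\xi^{(k)}$ tends to $2^{-l}$ along $\Lambda$.*

*Proof.* It suffices to show that $k^{-1}\sum_{n<k}\chi_{t^nQ,k}(\xi)\to0$ for each $Q\ne0$. Split $k=qk'+r$ by Lemma 1(2). For some $\kappa>0$ and all large $k\in\Lambda$ we have $s(k')\ge(a+2\kappa)\log_2k$.

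For $0\le\rho<q$ put $y_\rho(i)=\chi_{t^{\rho+qi}Q,k}(\xi)$, $0\le i<k'$. Changing the term with index $\rho+e+qJ\le3k$ acts on $y_\rho$ as the flip (2) of order $k'$. By the proof of (7), the mean of $y_\rho$ has modulus at least $2c$ with probability at most $2k^{-\kappa m'}$, where $m'=1+\lfloor ck'2^{-s(k')-1}\rfloor$. By Markov's inequality, the average of these moduli over $\rho$ exceeds $3c$ with probability at most $(2/c)k^{-\kappa m'}$.

These bounds are summable. Indeed, if $m'<2/\kappa$, then $k'$ has a bounded number of zero digits, and Lemma 1(2) leaves $n^{O(1)}$ such orders below $2^n$. Finally, the $r$ omitted positions form a fraction at most $1/k'\to0$ of all positions. ∎

### 3.2 Limiting processes

We now consider the law of a fixed number of initial terms of $\xi^{(k)}$. Without stationarity it is not controlled by the frequencies above. We use the Sauer–Shelah lemma [14, 15]: *if a family of subsets of an $n$-element set has more than $\sum_{i<M}\binom ni$ members, then there is an $M$-element set $S$ every subset of which is the intersection of $S$ with a member of the family.*

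**Theorem 2.** *Let $\xi\in\mathcal C_a$ with $0\le a<1/2$. There is a set $E$ of orders with*
$$|E\cap[0,N)|\le N^{H(a)+o(1)}$$
*such that $\xi^{(k)}$ converges in law to the symmetric Bernoulli sequence as $k\to\infty$, $k\notin E$.*

*Proof.* For $Q\ne0$ and $c\in(0,1)$ let $E(Q,c)=\{k:|\mathbf E\chi_{Q,k}(\xi)|\ge c\}$. Fix a small $\eta>0$ with $a+2\eta<1/2$, and put $M=\lceil(a+2\eta)n\rceil$ for large $n$. Divide the orders $k<2^n$ into classes according to the pair $(q,r)$ of Lemma 1(2).

Suppose that one class contains more than $\sum_{i<M}\binom ni$ elements of $E(Q,c)$. Apply the Sauer–Shelah lemma to their quotients $k'$. We obtain a set $S$ of $M$ digit positions and, for every $D\subset S$, an order $k_D\in E(Q,c)$ of this class with $k'_D\cap S=S\setminus D$. Put $y(D)=\pm\chi_{Q,k_D}(\xi)$, with the sign chosen so that $\mathbf Ey(D)\ge c$.

For $v\subset S$ let $j$ be the integer whose set of units is $S\setminus v$. By Lemma 1, changing the term with index $e+qj<2^{n+1}$ reverses $y(D)$ exactly when $j\subset k'_D$, that is, when $D\subset v$. So the flips of Section 2.3 are realized. Since $\mathbf E\bar y\ge c$, Remark 1 and Lemmas 5 and 6 give
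$$\frac c2\le P(\bar y\ge c/2)\le\varepsilon_{2^{n+1}}^{-1}\,2^{-(1-\eta)M}.$$
The right side tends to zero because $(1-\eta)(a+2\eta)>a$. This is a contradiction for large $n$. Therefore
$$|E(Q,c)\cap[0,2^n)|\le(n+1)2^b\,2^{nH(a+2\eta)}.$$
As $\eta$ is arbitrary, $|E(Q,c)\cap[0,N)|\le N^{H(a)+o(1)}$.

For $l\ge2$ let $E_l$ be the union of the sets $E(Q,1/l)$ over all nonzero $Q$ of degree less than $l$. These sets increase with $l$. Choose increasing $N_l$ such that $|E_l\cap[0,N)|\le N^{H(a)+1/l}$ for $N\ge N_l$, and put $E=\bigcup_l\big(E_l\cap[N_l,N_{l+1})\big)$. This set has the required size. Outside it, all nontrivial Fourier coefficients of the law of $\xi^{(k)}$ tend to zero. ∎

### 3.3 Conjugate orbits

**Theorem 3.** *Let $\xi\in\mathcal C_a$ with $a<1/2$. Almost surely the sequences $\xi^{(k)}$, $k\ge0$, are equidistributed for the symmetric Bernoulli measure. In particular, the conjugate orbit $(\nu_k)$ is uniformly distributed in $[0,1]$.*

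*Proof.* By Weyl's criterion we must show that $N^{-1}\sum_{k<N}\chi_{Q,k}(\xi)\to0$ almost surely for each $Q\ne0$. Fix a power of two $q$ and a residue $r<q-\deg Q$. Given a large $N$, let $n$ be least with $N\le q2^n$. For $k'<2^n$ put $y(k')=\chi_{Q,qk'+r}(\xi)$ if $qk'+r<N$, and $y(k')=0$ otherwise.

For a set $S$ of digit positions below $n$, let $y_S(D)=y(S\setminus D)$, $D\subset S$. As in the preceding proof, the flips of $y_S$ are realized by changing terms with indices below $2N$.

Fix $c\in(0,1/2)$ and $\eta$ with $(1-\eta)(\frac12-\eta)>a$, and take $m$ from Lemma 5. Choose uniformly an $m$-element set $U$ of positions, then a set $S\supset U$, then a set $D\subset U$. The set $S\setminus D$ is uniformly distributed. Given $S$, the set $U$ is a uniform $m$-element subset of $S$. Hence the mean of $y$ equals $\mathbf E_S\,\bar y_S$.

Moreover, $|S|\ge(\frac12-\eta)n$ with probability tending to one. If the mean of $y$ is at least $2c$, Remark 1 shows that, with probability at least $c/2$ over $S$, both $\bar y_S\ge c$ and $|S|\ge(\frac12-\eta)n$ hold. Fubini's theorem and Lemmas 5 and 6, applied to $\pm y$, give
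$$P\Big(\Big|2^{-n}\sum_{k'}y(k')\Big|\ge2c\Big)\le\frac4c\,\varepsilon_{2N}^{-1}\,2^{-(1-\eta)(1/2-\eta)n}=O(N^{-\kappa})$$
for some $\kappa>0$.

This is summable along $N_l=\lfloor2^{\sqrt l}\rfloor$, and $N_{l+1}/N_l\to1$. So almost surely the sum of $\chi_{Q,k}(\xi)$ over $k<N$, $k\equiv r\pmod q$, is $o(N)$. The remaining residues have density $(\deg Q)/q$, which is arbitrarily small. ∎

### 3.4 Sequences of independent random variables

The setting of [1] already shows that the constants above are the best possible.

**Theorem 4.** *Let $0<a<1$, and let the $\xi_n$ be independent with $P(\xi_n=1)=p_n=\frac14(n+1)^{-a}$, so that $\xi\in\mathcal C_a$. Let $E$ be any set of orders outside which $P(\xi_0^{(k)}=1)\to1/2$.*

*(1) $\gamma_k\to0$ in probability along every $\Lambda$ on which $\limsup s(k)/\log_2k<a$.*

*(2) If $a\le1/2$, then $|E\cap[0,N)|\ge N^{H(a)-o(1)}$.*

*(3) If $a>1/2$, then $E$ has positive lower density, and the conjugate orbit is not almost surely uniformly distributed.*

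*Proof.* The first assertion follows from
$$\mathbf E\gamma_k\le\frac1k\sum_{n<k}\sum_{j\subset k}p_{n+j}=O\big(2^{s(k)}k^{-a}\big).$$

Let $s_d(k)$ be the number of units of $k$ below position $d$. Use $1-z\ge\exp(-2z)$ for $0\le z\le1/2$, and group the integers $j\subset k$ by their leading digit. This gives
$$\mathbf E(-1)^{\xi_0^{(k)}}=\prod_{j\subset k}(1-2p_j)\ge\exp\Big(-1-\sum_{d\ge0}2^{s_d(k)-ad}\Big).\tag{8}$$
For $a'<a$ and $C>0$, the right side is bounded away from zero on the set
$$T=\{k:s_d(k)\le a'd+C\text{ for all }d\}.$$
So $E$ contains all but finitely many elements of $T$.

For (2), take $C=h$ and form $k$ from $l$ blocks of $h$ digits, each block having $\lfloor a'h\rfloor$ units. This gives $\binom h{\lfloor a'h\rfloor}^l$ elements of $T$ below $2^{hl}$. Let $l\to\infty$, then $h\to\infty$, and then $a'\to a$.

For (3), take $1/2<a'<a$. By the strong law of large numbers, for large $C$ the set $T$ contains at least half of the integers below $2^n$, for every $n$. Thus $T$ has positive lower density. All the expectations (8) are positive, so their averages stay away from zero. Almost sure uniform distribution of $\nu_k$ would force these averages to tend to zero. ∎

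**Remark 2.** Divergence of $\sum P(\xi_n=1)$ alone does not give $\gamma=1/2$ on $\Lambda_0$, contrary to the statement of [1, Theorem 5]. Take independent terms with $p_n=1/((n+3)\ln(n+3))$. For fixed $\delta>0$ and $n\ge\delta k$ we have $P(\xi_n^{(k)}=1)\le(k+1)p_n=O(1/\ln k)$, so $\mathbf E\gamma_k\to0$. Theorem 1 gives the intended conclusion for all processes in $\mathcal C_a$ with $a<1$.

### 3.5 Binary Markov processes

**Corollary 2.** *Let $\xi$ be a binary Markov chain, not necessarily homogeneous, with positive initial and transition probabilities. If its transition probabilities at step $n$ are at least $n^{-a/2-o(1)}$, then $\xi\in\mathcal C_a$. Hence Theorem 1 applies to it, and so do Theorems 2 and 3 when $a<1/2$.*

*Proof.* The conditional probability in (1) is a product of two transition probabilities divided by a number not exceeding 1. ∎

**Remark 3.** Even with constant $\varepsilon_n$, condition (1) does not imply harmonic mixing. Divide the indices into blocks of growing length and make the blocks independent. Give each block the density $1+\frac12(-1)^{\sum x_n}$ relative to the uniform law. Then $\varepsilon_n=1/4$, but characters of arbitrarily large support have expectation $1/2$. On the other hand, (1) forces full support, so our results do not contain those of [10] on sofic shifts.

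**Remark 4.** In Theorems 2 and 3 it is not enough to condition on the past. The map $x\mapsto(x_0^{(k)})_{k\ge0}$ is a triangular bijection. We can therefore make the variables $\xi_0^{(k)}$ independent and equal to 1 with probability $1/4$. Given its predecessors, each $\xi_n$ then takes both values with probability at least $1/4$, yet both conclusions fail.

## 4 Neural networks

As in [1], consider a noisy network of Little's type [16]. It has finitely many neurons with states $X_i(t)\in\{0,1\}$, and its initial law has full support. Given the past, the neurons are updated independently by the rule
$$P\big(X_i(t+1)=1\mid X(t)\big)=\frac12\Big(1+\tanh\frac{\sum_jw_{ij}X_j(t)-\theta_i}{T_t}\Big).$$
The temperature $T_t>0$ is nonincreasing and may tend to zero. The spike train of a single neuron is in general neither stationary nor Markov. Put
$$W=2\Big(|\theta_1|+\sum_j|w_{1j}|+\sum_i|w_{i1}|\Big).$$

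**Corollary 3.** *If $a>0$ and $T_t\ge W/(a\ln t)$ for all large $t$, then the spike train $(X_1(t))_{t\ge0}$ belongs to $\mathcal C_a$. For $a<1/2$ its $\gamma$-characteristic is almost surely $1/2$ along a set of density one, and its conjugate orbit is almost surely uniformly distributed.*

*Proof.* Change $X_1(t)$, $t\ge1$, in a trajectory of the network. This affects only the factor in the probability of the trajectory that generates $X_1(t)$, and the factors that generate $X(t+1)$. The functions $\ln(1\pm\tanh z)$ are 2-Lipschitz and differ by $2z$. So the probability changes by a factor of at most $\exp(W/T_t)$.

Given all other variables of the network, each value of $X_1(t)$ therefore has probability at least $\frac12\exp(-W/T_t)$, which is at least $\frac12t^{-a}$ for large $t$. The bound persists when we condition on the first neuron alone. Theorems 1 and 3 now apply. ∎

## References

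[1] A. Yu. Shahverdian and A. V. Apkarian, *Some applications of the difference analysis for stochastic systems*, arXiv:nlin/0203045, 2002.

[2] A. Yu. Shahverdian, *Discrete capacity and higher-order differences of two-state Markov chains*, arXiv:1606.06760, 2016.

[3] A. Yu. Shahverdian, *Full randomness in the higher difference structure of two-state Markov chains*, arXiv:1706.07865, 2017.

[4] M. Miyamoto, *J. Math. Kyoto Univ.* 19, 525–540, 1979.

[5] D. A. Lind, *Physica D* 10, 36–44, 1984.

[6] H. Cai and X. Luo, *Ann. Probab.* 21, 1413–1426, 1993.

[7] P. A. Ferrari, A. Maass, S. Martínez and P. Ney, *Ergodic Theory Dynam. Systems* 20, 1657–1670, 2000.

[8] M. Pivato and R. Yassawi, *Limit measures for affine cellular automata*, Ergodic Theory Dynam. Systems 22, 1269–1287, 2002.

[9] M. Pivato and R. Yassawi, *Limit measures for affine cellular automata II*, Ergodic Theory Dynam. Systems 24, 1961–1980, 2004.

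[10] M. Pivato and R. Yassawi, *Asymptotic randomization of sofic shifts by linear cellular automata*, Ergodic Theory Dynam. Systems 26, 1177–1201, 2006.

[11] B. Hellouin de Menibus, V. Salo and G. Theyssier, *Characterizing asymptotic randomization in abelian cellular automata*, Ergodic Theory Dynam. Systems 40, 923–952, 2020.

[12] M. Sablik and J. P. Sepúlveda, *Cesàro averages along polynomial times*, arXiv:2612.02718, 2026.

[13] C. M. Newman and L. S. Schulman, *J. Stat. Phys.* 26, 613–628, 1981.

[14] N. Sauer, *J. Combin. Theory Ser. A* 13, 145–147, 1972.

[15] S. Shelah, *Pacific J. Math.* 41, 247–261, 1972.

[16] W. A. Little, *Math. Biosciences* 19, 101–120, 1974.
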